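\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ord}{\mathfrak o}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The unit sum height of totally complex quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the unit sum height of every totally complex quartic number field. When it is finite, it is given by an explicit formula in the coefficients of the minimal polynomial of a fundamental unit. This replaces the upper bounds of Dombek, Mas\'akov\'a and Ziegler for a finite list of fields by exact values for all fields of this signature.
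\end{abstract}
\maketitle

\section{Introduction}

A number field is distinct unit generated (DUG) if each of its integers is a sum of pairwise distinct units. The study of such fields began with Jacobson \cite{J}. \'Sliwa \cite{Sl} found the quadratic ones and Belcher \cite{B} the complex cubic ones, and their classification is Problem~18 in Narkiewicz' book \cite{N}. Thuswaldner and Ziegler \cite{TZ} refined the question as follows.

\begin{definition}
The unit sum height $\omega(K)$ of a number field $K$ is the least $w$ such that every element of its ring of integers $\ord$ is a linear combination of distinct units with coefficients in $\{1,\dots,w\}$. We put $\omega(K)=\infty$ if the units do not generate $\ord$ additively.
\end{definition}

Misawa, Sawa and \v Spiranec \cite{MSS} recently showed that in unit rank at least two every ring of integers generated by units has height $1$. Finite heights greater than $1$ thus belong to unit rank one. For totally complex quartic fields, Hajdu and Ziegler \cite{HZ} drew up a finite list of candidates for being DUG and conjectured that all of them are. The closest earlier result is the following.

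\begin{theorem}[Dombek, Mas\'akov\'a, Ziegler \cite{DMZ}]\label{old}
All but eight of the listed fields are DUG. Six of the eight have height at most $2$, and the other two have height at most $3$.
\end{theorem}

We compute $\omega(K)$ for every totally complex quartic field $K$. Let $\mu$ be the number of roots of unity in $K$. If $\mu>6$, then $K$ is $\Q(\zeta_5)$, $\Q(\zeta_8)$ or $\Q(\zeta_{12})$, and $\omega(K)=1$ by \cite{HZ}. Otherwise let $R=\Z[\zeta_\mu]$, where $\zeta_4=i$ and $\zeta_6=\rho=e^{\pi i/3}$, and let $\epsilon$ be a fundamental unit. The units generate $R[\epsilon]$, so $\omega(K)=\infty$ unless $\ord=R[\epsilon]$.

After multiplying $\epsilon$ by a root of unity, and inverting or conjugating it if necessary, its minimal polynomial over $R$ is
\begin{align*}
&X^2-tX+\zeta,\qquad t=p+q\zeta_\mu,\quad p\ge q\ge0,\quad \zeta^\mu=1&&\text{if }\mu=4,6,\\
&X^4-aX^3+bX^2-cX+1,\qquad a\ge|c|&&\text{if }\mu=2.
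\end{align*}

\begin{theorem}\label{main}
Let $K$ be a totally complex quartic field with $\mu\le6$ and $\ord=R[\epsilon]$. Then $\omega(K)$ is the least positive integer $W$ satisfying the following condition.
\begin{enumerate}
\item[(i)] For $\mu=4$: $2W+1\ge p+q+\chi$. Here $\chi=1$ if $\zeta=-i$, or if $q=0$ and $\zeta\ne1$; $\chi=-1$ if $p=q$ and $\zeta=i$; and $\chi=0$ otherwise.
\item[(ii)] For $\mu=6$: $6W+2\ge2p+q+\chi$. Here $\chi=2$ if $\zeta=-1$; $\chi=1$ if $\zeta=\rho^{\pm2}$, or if $\zeta=\rho^{-1}$ and $p=q+1$; and $\chi=0$ otherwise.
\item[(iii)] For $\mu=2$: $W\ge a-1$ and $2W+1\ge\lambda$, where
\[
\lambda=\begin{cases}b&\text{if }c>0,\\ b-c&\text{if }c\le0,\ a\le1,\\ \max(a,b)-c+1&\text{if }c\le0,\ a\ge2.\end{cases}
\]
\end{enumerate}
\end{theorem}

The eight fields left open in Theorem~\ref{old} fall under the case $W=1$. Their rings of integers are generated by units with
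\begin{align*}
(t,\zeta)&=(2+i,-1),\ (3+\rho,\rho^{-2}),\ (3+2\rho,\rho),\ (3+2\rho,1),\\
(a,b,c)&=(2,2,0),\ (1,0,-1),\ (1,1,-1),\ (1,3,0).
\end{align*}
The last unit is $\gamma^2+1$, for a root $\gamma$ of $X^4-X^3+2X^2-X+2$.

\begin{remark}
We make no use of the list of candidates. As printed in \cite[Table~1]{DMZ} it needs a correction. Its last two fields have real embeddings, and it omits the DUG fields $\Q(\rho,\sqrt2)$ and $\Q(\rho,\sqrt{13})$, for which $(t,\zeta)=(2,-1)$ and $(3,-1)$.
\end{remark}

Section~\ref{S2} translates the problem into one on digit sequences. Section~\ref{S3} provides the main tool for upper bounds, a topological covering lemma that chooses all digits at once. Parts (i) and (ii) are proved in Section~\ref{S4}. Part (iii) is proved in Section~\ref{S5}, except for the lower bound in eight special cases, which occupy Section~\ref{S6}. For small parameters we evaluate explicit inequalities and geometrically convergent series. We indicate each such finite check.

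\section{Expansions in base $\epsilon$}\label{S2}

As in \cite{TZ,DMZ}, we collect the units belonging to one power of $\epsilon$ into a digit from the set
\[
\Sigma(w)=\Big\{\sum_{j=1}^{\mu}d_j\zeta_\mu^j:0\le d_j\le w\Big\}.
\]
Let $\|z\|=\max(|\Re z|,|\Im z|)$ if $\mu\le4$. If $\mu=6$, let $\|\cdot\|$ be the norm whose unit ball is the hexagon with vertices $\rho^j$. Then $\Sigma(w)$ consists of the $z\in R$ with $\|z\|\le w$, respectively $\|z\|\le2w$. For sequences, $\|\cdot\|$ is the supremum over all entries.

A \emph{finite sequence} is a finitely supported map $u:\Z\to R$. It represents $\sum u_n\epsilon^n$ if $\mu>2$, and $\sum u_n\epsilon^{-n}$ if $\mu=2$. With $(Tk)_n=k_{n+1}$ put
\[
f=t-T^{-1}-\zeta T\quad(\mu>2),\qquad f=T^{-2}-cT^{-1}+b-aT+T^2\quad(\mu=2).
\]
Then $\omega(K)\le w$ if and only if for every finite sequence $u$ there is a finite sequence $k$ such that all entries of $u-fk$ lie in $\Sigma(w)$.

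The conjugates of $\epsilon$ have moduli $r$ and $1/r$, where $r>1$. Put $M=r^2$. The operator $f$ has an inverse $\sum g_jT^j$ with $G=\sum|g_j|<\infty$. For $\mu>2$ and $D=t^2-4\zeta$ we have
\begin{equation}\label{green}
r^2+r^{-2}=\frac{|t|^2+|D|}2,\qquad|g_j|=\frac{r^{-|j|}}{\sqrt{|D|}},\qquad G=\frac{r+1}{(r-1)\sqrt{|D|}}.
\end{equation}
Moreover $r+1/r\ge|t|$, and $G\le1/(|t|-2)$ if $|t|>2$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $\mu=2$ and $a\ge1$, then $2\omega(K)<a+|b|+|c|+2$. If $\mu=4$, then $2\omega(K)<p+q+2$. If $\mu=6$ and $2p+q\le4$, then $\omega(K)=1$.
\item[(b)] If $\omega(K)\le w$, then $|\Sigma(w)|\ge M$.
\item[(c)] If $\mu\le4$ and $\omega(K)\le w$, then every finite sequence is congruent modulo $2$ to a finite sequence $h$ with $\|fh\|\le2w+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Round each entry of $f^{-1}u$ to a nearest point of $R$. This gives a finite sequence $k$, and $u-fk=fy$ with $y=f^{-1}u-k$. For $\mu\le4$ we take the real coordinates of $y$ in $[-\frac12,\frac12)$. Each coordinate of $fy$ is a linear form in them with coefficients of both signs, whence the strict inequalities. For $\mu=6$ we have $\|y\|\le\frac23$ and $\|ty\|\le(2p+q)/3$, so $\|fy\|<3$.

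(b) The $N$-periodic sequences form $|\mathrm N_{K/\Q}(\epsilon^N-1)|\sim M^N$ classes modulo their images under $f$. By rounding, each class has a representative bounded independently of $N$. Let $u$ be one period of it, extended by zeros, and choose $k$ such that $v=u-fk$ has entries in $\Sigma(w)$. Then $k=f^{-1}(u-v)$ is bounded independently of $N$. Restrict $k$ to the period and extend it periodically. This yields a representative of the class whose period agrees with $v$, except for bounded entries in at most four fixed places. Hence $M^N=O(|\Sigma(w)|^N)$.

(c) Given $h^0$, choose $u$ with $\|fh^0-2u\|\le1$ and $k$ with $\|u-fk\|\le w$. Put $h=h^0-2k$.
\end{proof}

Lower bounds in terms of the size of $\epsilon$, like (b), appear in \cite{TZ,HZ}. Part (c) is the usual test of a covering at half lattice points.

\section{A covering lemma}\label{S3}

Let $I=\{-N,\dots,N\}$ and $V=(R\otimes\R)^I$, and extend vectors by zeros outside $I$. Let $A:V\to V$ be $f$ followed by restriction to $I$. Given a positive definite quadratic form $Q$ on $V$, let $S(x)$ be the set of points of $R^I$ nearest to $x$ with respect to $Q$.

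\begin{lemma}\label{cover}
Suppose that $A$ is invertible, and let $B_n\subset R\otimes\R$ $(n\in I)$ be bounded and convex. Assume that for all $x\in V$ and $n\in I$ the sets $(fk)_n+B_n$, $k\in S(x)$, have a common point. Then for every $u\in V$ there is $k\in R^I$ with $(u-fk)_n\in B_n$ for all $n\in I$.
\end{lemma}

\begin{proof}
Put $B=\prod B_n$. Since $S(x)\subset S(x_0)$ for $x$ near $x_0$, a point of $\bigcap_{k\in S(x_0)}(Ak+B)$ serves for all nearby $x$. A partition of unity gives a continuous $F:V\to V$ with $F(x)\in Ak+B$ for all $k\in S(x)$. As $F(x)-Ax$ is bounded, so is the map $x\mapsto x+A^{-1}(u-F(x))$. By Brouwer's theorem it has a fixed point $x$, and then $F(x)=u$.
\end{proof}

Related degree arguments are used for Scarf's complex and for lattice coverings; see \cite{BHS,X}.

If $k^1,\dots,k^l\in S(x)$, then $\sum Q(k^j)$ is minimal among all $l$-tuples in $R^I$ with the same sum. In particular, the difference $\delta$ of two points of $S(x)$ is \emph{minimal}: it minimizes $Q$ on $\delta+2R^I$. For $\mu\le4$ we take for $B_n$ a centred closed interval or square of side $L_n$. Intervals that meet pairwise have a common point, so it suffices to check that
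\begin{equation}\label{edge}
\|(f\delta)_n\|\le L_n\quad\text{for all minimal }\delta.
\end{equation}

Our forms depend on a parameter $\eta>0$, chosen small in terms of $N$. Hence each entry of a minimal vector is shortest in its class modulo $2$. The first form is
\[
Q_1=\sum x_n^2-\eta\sum x_nx_{n+1}+\eta^2\sum x_nx_{n+2}.
\]
Changing the sign of a tail of $\delta$ shows that its minimal vectors satisfy
\begin{equation}\label{alt}
\delta_n\in\{0,\pm1\},\qquad\delta_n\delta_{n+1}\ge0,\qquad\delta_{n-1}\delta_{n+1}\le0\ \text{ if }\delta_n=0.
\end{equation}

For $\mu>2$ we also use
\[
Q_\psi=\sum|x_n|^2-\eta\sum\Re(\bar x_{n-1}e^{i\psi}x_n).
\]
Put $\psi_-=\psi$ and $\psi_+=\arg\zeta-\psi$. For $k^j\in S(x)$ and fixed $n$ write $y_j=k^j_n$, $y_j^-=k^j_{n-1}$ and $y_j^+=\zeta k^j_{n+1}$. Permuting the tails of the $k^j$ shows, for either sign, that
\begin{equation}\label{mono}
\sum_j\Re\big(\overline{y_j^\pm}\,e^{i\psi_\pm}y_j\big)\quad\text{cannot be increased by permuting the }y_j^\pm.
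\end{equation}
For two points with difference $\delta$ and $\delta_n\ne0$, this says that $\delta_{n-1}$ and $\zeta\delta_{n+1}$ vanish or lie within $90^\circ$ of $e^{i\psi_-}\delta_n$ and $e^{i\psi_+}\delta_n$, respectively.

Lemma~\ref{cover} does not control the digits just outside $I$. The next lemma does.

\begin{lemma}\label{ends}
If $\mu>2$, then $A$ is invertible. Fix a finite sequence $u$ and let $N\to\infty$. If $k\in R^I$ and $v=u-fk$ satisfies $|v_n|\le C$ on $I$, then $|v_{\pm(N+1)}|\le C/(r-1)+o(1)$.
\end{lemma}

\begin{proof}
Evaluating $\sum(v_n-u_n)X^n$ at the two roots of $X^2-tX+\zeta$ gives
\[
|v_{\pm(N+1)}|\le\frac C{r-1}+o(1)+r^{-2N-2}|v_{\mp(N+1)}|.
\]
If $u=0$ and $k\in\ker A$, only the last term is present, so $v=0$ and $k=0$.
\end{proof}

\section{Fields with a fourth or sixth root of unity}\label{S4}

\begin{proposition}
If $\mu=4$, then $\omega(K)\le W$.
\end{proposition}

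\begin{proof}
Lemma~\ref{basic}(a) leaves two cases.

\emph{Case 1: $\chi=0$ and $p+q=2W+1$.} We verify \eqref{edge} with $L_n=p+q$.

If $\zeta=-1$, then $q\ge1$, and passing to $i\bar\epsilon$ turns $(t,\zeta)$ into $(q+pi,1)$. So for $\zeta=\pm1$ we may assume $\zeta=1$, $p\ge1$ and $q\ge0$. Use the form $Q_1(\Re x)+Q_1(\Im x)$. A real vector with \eqref{alt} satisfies $|p\delta_n-\delta_{n-1}-\delta_{n+1}|\le p$, and \eqref{edge} follows.

If $\zeta=i$, then $p>q\ge1$. Use $Q_\psi$ with $\psi=30^\circ$. Up to a root of unity, $\delta_n$ is $0$, $1$ or $1+i$, and the first case is clear. If $\delta_n=1$, then $\Re\delta_{n-1}\ge0$ by \eqref{mono}, so $\|(f\delta)_n\|\le\max(p+1,q+2)\le p+q$. If $\delta_n=1+i$, then $t\delta_n=p-q+(p+q)i$. By \eqref{mono} both $\delta_{n-1}$ and $i\delta_{n+1}$ have non-negative imaginary part, so \eqref{edge} holds again.

We have $r>1.9$ if $t=2+i$, and $r>2.6$ otherwise. Hence $\sqrt2W/(r-1)<W+1$, and Lemmas~\ref{cover} and~\ref{ends} finish this case.

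\emph{Case 2: $p=q$, $\zeta=i$ and $W=p-1$.} Here we follow the covering method of \cite{DMZ}, with two alternating sets. Since $\mu=4$ we have $p\ge3$. We may take $\epsilon=(1+i)\sigma$, where $\sigma+1/(2\sigma)=p$ and $r=\sqrt2\sigma>3.9$. Put
\[
P_1=\{\|z\|\le\tfrac12\},\qquad P_2=\{|\Re z|+|\Im z|\le1-1/(2\sigma)\}.
\]
Then $\epsilon P_2=\{\|z\|\le\sigma-\frac12\}$ lies in $\Sigma(W)+P_1=\{\|z\|\le p-\frac12\}$. A point of $\epsilon P_1=\{|\Re z|+|\Im z|\le\sigma\}$ outside this square lies in $i^jW+P_2$ for some $j$.

Given $\alpha\in\ord$, we can therefore start from $\xi_0=\alpha\epsilon^{-N}\in P_1$ and choose digits $v_j\in\Sigma(W)$ such that $\xi_{j+1}=\epsilon\xi_j-v_j$ lies in $P_1$ infinitely often. Write $\xi_j=\beta+\gamma i/\epsilon$ with $\beta,\gamma\in R$. For large $j$ its conjugate $\beta+\gamma\epsilon$ has modulus below $r$, because $\sqrt2W<r-1$. If also $\xi_j\in P_1$, then $|\gamma|<(r+1)/(r-1/r)<\sqrt2$, and hence $\beta=0$. So $\epsilon\xi_j=i\gamma$ is a digit, which ends the expansion.
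\end{proof}

\begin{proposition}
If $\mu=4$, then $\omega(K)\ge W$.
\end{proposition}

\begin{proof}
Suppose not. Then $L=2W-1$ satisfies $3\le L\le p+q+\chi-1$. Put $J=\{0\}$ if $L<p+q$, and $J=\{0,1\}$ if $L=p+q$. Lemma~\ref{basic}(c) gives $h$ with $\|fh\|\le L$ that is congruent modulo $2$ to $1+i$ on $J$ and to $0$ elsewhere.

We have $|h_n|\le\sqrt2LG$. For $p+q\ge8$, the bound $G\le1/(|t|-2)$ gives $LG<\sqrt5$. For $p+q\le7$, evaluating \eqref{green} gives the same, and even $LG<2$ if $p+q=3$, except for $(t,\zeta)=(2+i,-i)$ and $(3+i,1)$. In these two cases $L=3$, and all entries of $fh$ but two non-adjacent ones are divisible by $2$. This gives
\[
|h_n|\le\sqrt2\big(2G+(1+r^{-2})|D|^{-1/2}\big)<2\sqrt2 .
\]
So always $|h_n|<\sqrt{10}$. An entry of modulus $2\sqrt2$ would force $2(p+q)\le L+4$, that is $p+q=3$, where it has been excluded. Thus $h_n=(1+i)\xi_n$ on $J$, and $h_n$ is $0$ or $2\xi_n$ elsewhere, with $\xi_n^4=1$. If $h$ is not supported on $J$, an outermost entry $2\xi_n$ gives $2p-2\le L$, and hence
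\begin{equation}\label{outer}
2p-1\le L.
\end{equation}

Let $J=\{0\}$. Since $\|t(1+i)\|>L$, the sequence $h$ is not supported on $J$. So \eqref{outer} forces $p=q$ and $L=2p-1$, and then $\zeta\ne i$. At an outermost entry $2\xi_n$ we have $th_n=2p(1+i)\xi_n$, so its neighbour must contribute $(1+i)\xi_n$ and must be $h_0$. Normalizing $h_0=1+i$, we find $h_1\in\{0,2\}$ and $h_{-1}\in\{0,2\zeta\}$. Then $\Im(fh)_0\ge2p>L$, a contradiction.

Let $J=\{0,1\}$, so that $\chi=1$. Put $\beta_n=\bar\xi_n(h_{n-1}+\zeta h_{n+1})$. Then $\Im\beta_n\ge0$ for $n\in J$. If $q=0$, then also $\Re\beta_n\ge0$, and $h$ is supported on $J$ by \eqref{outer}. This gives $\xi_0=\xi_1$ and $\zeta=1$, which is false. Hence $\zeta=-i$.

We claim that $\Im(\bar\xi_1\zeta h_2)\le0$. Suppose $h_2\ne0$. Then $p=q+1$ by \eqref{outer}, and every non-zero $h_n$ with $n\ge2$ has $\Re\beta_n\ge1$ and $\Im\beta_n\ge-1$. Let $h_l$ be the last one. If $l=2$, then $\xi_2/\xi_1\in\{1,i\}$. If $l>2$, then $h_{l-1}=h_l$, and next $h_{l-2}=(1+i)\xi_{l-1}$, so $l=3$ and $\xi_2=\xi_1$. This proves the claim.

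It follows that $\Im(\bar\xi_1h_0)\ge0$, that is, $\xi_0/\xi_1\in\{1,i\}$. Applied to the sequence $\zeta^{-n}h_{1-n}$, the same argument gives $\zeta\xi_1/\xi_0\in\{1,i\}$. The product of the two cannot be $-i$.
\end{proof}

Now let $\mu=6$. Put $m=2p+q$, $\theta=(1+\rho)/3$ and $\Theta=\{\theta,\rho^2\theta,\rho^4\theta\}$. For $\nu\in\pm\Theta$ let $\ell_\nu(z)=2\Re(\bar\nu z)$. These forms are integral on $R$, and $\|z\|=\max_\nu\ell_\nu(z)$. A unit triangle of $R$, translated so that its centre is $0$, is $\Theta$ or $-\Theta$.

\begin{proposition}
If $\mu=6$, then $\omega(K)\le W$.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(a) we may assume $m\ge5$. Then $r>2.18$, so $2W/(r-1)<\sqrt3(W+\frac12)$, and Lemma~\ref{ends} takes care of the two outer digits. We apply Lemma~\ref{cover} with $B_n=\{\|z\|<2W+1\}$.

Put $d=6W+2-m\ge\chi$, and note that $p-q+2d\equiv1\pmod3$. We use $Q_\psi$, where $\psi=-15^\circ$ if $\zeta\in\{\rho^{-1},\rho^{-2}\}$ and $d\le1$, and $\psi=15^\circ$ otherwise. The minimal positive relations in $\pm\Theta$ come from opposite pairs and from the triples $\Theta$ and $-\Theta$. By Farkas' lemma it suffices to prove
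\begin{equation}\label{hex}
\|(f\delta)_n\|\le4W+1,\qquad\sum_{j=1}^3\ell_{\nu_j}(ty_j-y_j^--y_j^+)\le6W+2
\end{equation}
for differences $\delta$ of points of $S(x)$, for any $k^1,k^2,k^3\in S(x)$, and for $\{\nu_1,\nu_2,\nu_3\}=\pm\Theta$.

In the first inequality we may assume $\delta_n=1$. The forms $\ell_\theta,\ell_{\bar\theta},\ell_{\rho\theta}$ take the values $p+q,p,q$ at $t$, and the other three are not positive there. By \eqref{mono}, the entry $\delta_{n-1}$ does not increase $\ell_\theta$ or $\ell_{\bar\theta}$ of $(f\delta)_n$. Since $p\le3W+1$ and $q\le2W$, only $\ell_\theta$ needs attention. Now $4W+1-(p+q)=(p-q+2d-1)/3$ is at least $1$, unless $d=0$ and $p=q+1$, when it is $0$. In that case $\zeta\in\{1,\rho\}$ and $\psi_+\in\{-15^\circ,45^\circ\}$, so $\zeta\delta_{n+1}$ does not increase $\ell_\theta$ either.

For the second inequality, each of the triples $(y_j)$, $(y_j^-)$, $(y_j^+)$ lies in a unit triangle. Since $\sum\ell_{\nu_j}=0$, we may centre these triangles at $0$. Then $y_j=\rho^{l_j}\nu_j$, where the $l_j$ have equal parity, and $\ell_{\nu_j}(ty_j)=\frac23\Re(\rho^{l_j}t)$. The sum of these three terms is $m$ if all $l_j=0$, and $m-(p-q)$ if all $l_j=-1$. It is at most $m-p$ if exactly one $l_j$ differs from $0,-1$, and at most $m-p-q$ if several do. Each $H_\pm=-\sum\ell_{\nu_j}(y_j^\pm)$ is an integer at most $2$, with equality only if $y_j^\pm=-\nu_j$ for all $j$.

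Suppose that some $l_j$ differs from $0,-1$. We are done if $d+p\ge4$. Otherwise $t=3+2\rho$ and $d=0$, and we may assume that only one $l_j$ differs. Then \eqref{mono} for the other two indices excludes $H_-=2$. So $H_-+H_+\le3=d+p$, as required.

Suppose that all $l_j$ equal $l\in\{0,-1\}$, and put $\phi=\psi_\pm+60^\circ l$. We claim that $H_\pm\le E(\phi):=\lfloor|\phi|/60^\circ\rfloor$, where angles are taken in $[-180^\circ,180^\circ]$. There are three possibilities.
\begin{itemize}
\item If the $y_j^\pm$ are equal, then $H_\pm=0$.
\item If $y_1^\pm-\xi=y_2^\pm=y_3^\pm$ with $\xi^6=1$, then $H_\pm=-\ell_{\nu_1}(\xi)\le1$. By \eqref{mono}, $\xi$ lies within $60^\circ$ of $e^{i\phi}\nu_1$. So $H_\pm\le0$ if $|\phi|<60^\circ$.
\item If they are distinct, \eqref{mono} forces $y_j^\pm=\xi\nu_j$, where $\xi^6=1$ and $\xi$ lies within $60^\circ$ of $e^{i\phi}$. Then $H_\pm=-2\Re\xi\le E(\phi)$.
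\end{itemize}
It remains to see that
\[
E(\psi_-)+E(\psi_+)\le d,\qquad E(\psi_--60^\circ)+E(\psi_+-60^\circ)\le d+p-q.
\]
This is clear for $d\ge2$, where $\psi_-$ contributes nothing. For $d\le1$ and $\zeta=1,\rho,\rho^2,\rho^{-1},\rho^{-2}$, the pairs of left sides are $(0,1),(0,0),(1,0),(0,2),(1,3)$. If $d=1$, then $p-q\ge2$. If $d=0$, then $\zeta\in\{1,\rho^{\pm1}\}$ and $p-q\ge1$, and even $p-q\ge4$ for $\zeta=\rho^{-1}$. This proves \eqref{hex}.
\end{proof}

\begin{proposition}
If $\mu=6$, then $\omega(K)\ge W$.
\end{proposition}

\begin{proof}
Suppose $\omega(K)\le w=W-1$. Then $d=6w+2-m<\chi$, so $m\ge6w+1$.

If $d=0$, $\zeta=\rho^{-1}$ and $p=q+1$, then $|\Sigma(w)|=12w^2+6w+1=|t|^2$ and $|D|^2=|t|^4+12q^2+12\ge(|t|^2+1)^2$. By \eqref{green} we get $M>|t|^2$, against Lemma~\ref{basic}(b).

Three cases remain: $d<0$; $d=0$ with $\Re\zeta<0$; and $d=1$ with $\zeta=-1$. Let $y^0$ be the word $(\theta)$, $(\theta,\theta)$ or $(\theta,\theta,-\theta)$ respectively, starting at position $0$. Choose a finite sequence $u$ such that $u-fy^0$ has entries in $\{0,\pm\theta\}$. Choose $k$ with $\|u-fk\|\le2w$, and put $y=y^0-k$. Then $|(fy)_n|\le2w+1/\sqrt3$.

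Hence $|y_n|\le G(2w+1/\sqrt3)<2/\sqrt3$. The last inequality follows from $|t|\ge m/2$, unless $w=1$ and $m\le8$. In that case $t=3+\rho$, $4$ or $3+2\rho$, and \eqref{green} gives $G<0.43$ for the relevant $\zeta$, which suffices. So $y_n\in\pm\Theta$, with the sign of $y^0_n$, on the support of $y^0$, and $|y_n|\le1$ elsewhere. An outermost non-zero entry off that support would give $|t|\le2w+1/\sqrt3+1$. This is false, as $|t|\ge\max(\sqrt{13},3w+\frac12)$.

Applying $\ell_{y_n}$ to $(u-fk)_n$ now gives, on the support,
\[
2\Re(y_{n-1}/y_n)+2\Re(\zeta y_{n+1}/y_n)\ge-d.
\]
In the first case this reads $d\ge0$. In the second, $n=1$ gives $y_1=y_0$, and then $n=0$ gives $\Re\zeta\ge0$. In the third, $n=0$ and $n=2$ give $2\Re(y_1/y_0)=-1$ and $2\Re(y_2/y_1)=1$, and then $n=1$ gives $-2\ge-1$. Each is a contradiction.
\end{proof}

\section{Fields without non-real roots of unity}\label{S5}

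Let $\mu=2$. The norm of $\epsilon-1$ is $b+2-a-c$. If it is $1$, then $\epsilon-1=\pm\epsilon^j$, so one of $\pm\epsilon^{\pm1}$ is a root of $X^n-X-1$ or $X^n+X+1$. By Selmer \cite{Se} these are irreducible, except that for $n\equiv2\pmod3$ the second is $X^2+X+1$ times an irreducible polynomial. Hence $(a,b,c)=(1,0,0)$, where $\omega(K)=W=1$ by Lemma~\ref{basic}(a). So we assume $b\ge a+c$.

The triples $(1,2,0)$, $(2,3,1)$, $(3,1,-2)$ do not occur. They belong to squares or cubes of roots of $X^4-X+1$ or $X^4+X^2-X+1$. Nor do the following, whose polynomials factor over $\Q(i)$ or $\Q(\rho)$:
\begin{gather*}
(0,b,0)\text{ with }b\le3,\ (1,2,\pm1),\ (1,3,1),\ (2,4,2),\ (2,0,-2),\ (2,2,-2),\\
(2,3,-2),\ (3,1,-3),\ (3,2,-3),\ (4,3,-4),\ (4,4,0),\ (5,5,-5).
\end{gather*}
We call every other triple with $a\ge|c|$, $b\ge a+c$ and no real root \emph{admissible}. Positivity of the polynomial at $a/2$ gives $a^2\le4b+8$, so there are finitely many with bounded $b$.

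Put $w_0=\max(1,\lfloor\lambda/2\rfloor)$. Inspection of the small triples shows that $W=w_0$, except for $(4,5,1)$, $(5,7,1)$, $(5,7,2)$. It also shows that $b\ge4$ if $c>0$, and that $b\ge a$, except that $b=a-1$ for
\begin{equation}\label{low}
(1,0,-1),\ (2,1,-1),\ (2,1,-2),\ (3,2,-1),\ (3,2,-2),\ (4,3,-2),\ (4,3,-3).
\end{equation}

The number $M+1/M$ is the largest root of the cubic resolvent
\[
\Psi(y)=(y-b)(y^2-4)+acy-a^2-c^2.
\]
With $\kappa=1/M$, $\tau=(cM-a)/(M^2-1)$ and $s=a-\tau$ we have
\[
f=(M-sT+T^2)(1-\tau T^{-1}+\kappa T^{-2}).
\]
Write $(M-sT+T^2)^{-1}=\sum_{j\ge0}\gamma_jT^j$ and $\Gamma=\sum|\gamma_j|$. The roots of this factor are non-real of modulus $r$, so $\Gamma<(r-1)^{-2}$. Reversing sequences interchanges $a$ and $c$, and we write $\gamma_j'$, $\Gamma'$ for the resulting quantities. Multiplying sequences by $(-1)^n$ changes the signs of $a$ and $c$.

\begin{lemma}\label{small}
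We have $w_0\max(\Gamma,\Gamma')<2$ for every admissible triple other than $(1,1,0)$, $(1,0,-1)$ and $(2,1,-1)$.
\end{lemma}

\begin{proof}
It suffices that $(r-1)^2\ge w_0/2$. For $w_0\ge4$ this follows from $M+1/M\ge w_0+2$, which we now check. If $c>0$, then $ac\le b^2/4$ gives $\Psi(b/2+2)\le\frac b2(8-b)\le0$. If $c\le0$ and $b\ge a$, then $b\ge2w_0-1-|c|$ gives
\[
\Psi(w_0+2)\le(w_0+4)\big(w_0(|c|+3-w_0)-c^2\big)\le0.
\]
For $(4,3,-3)$ we have $\Psi(6)=-1$.

For $w_0\le3$, evaluating $\Psi$ gives $(r-1)^2\ge w_0/2$ except for the triples in Table~\ref{tab}. For these we sum the series, using $\gamma_{-1}=0$, $\gamma_0=\kappa$ and $\gamma_{j+1}=\kappa(s\gamma_j-\gamma_{j-1})$.
\end{proof}

\begin{table}[ht]
\caption{Upper bounds for $\max(\Gamma,\Gamma')$.}\label{tab}
\begin{tabular}{|c|lr|lr|lr|}\hline
$w_0=1$&$(1,3,0)$&0.80&$(2,2,0)$&1.25&$(1,1,-1)$&1.38\\\hline
$w_0=2$&$(0,4,0)$&0.40&$(1,4,0)$&0.50&$(1,4,1)$&0.50\\
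&$(2,4,1)$&0.60&$(3,4,1)$&0.75&$(3,5,2)$&0.60\\
&$(2,3,0)$&0.75&$(3,3,0)$&0.85&$(1,3,-1)$&0.60\\
&$(2,2,-1)$&0.80&$(2,3,-1)$&0.60&$(3,2,-1)$&0.95\\
&$(2,1,-2)$&0.85&&&&\\\hline
$w_0=3$&$(3,6,3)$&0.45&$(4,6,2)$&0.55&$(2,4,-1)$&0.45\\
&$(3,4,-1)$&0.45&$(3,3,-2)$&0.50&$(3,2,-2)$&0.66\\\hline
\end{tabular}
\end{table}

\begin{proposition}
If $\mu=2$, then $\omega(K)\le W$.
\end{proposition}

\begin{proof}
Lemma~\ref{basic}(a) covers the three exceptions of Lemma~\ref{small}. For the other triples we first verify \eqref{edge} with $L_n\le2w_0+1$.

Let $a\ge1$ and let $\delta$ satisfy \eqref{alt}. Write
\[
(f\delta)_n=(\delta_{n-2}-c\delta_{n-1})+b\delta_n+(\delta_{n+2}-a\delta_{n+1}).
\]
If $\delta_n=1$, the brackets lie in $\{0,-1,-c,1-c\}$ and $\{0,-1,-a,1-a\}$. If $\delta_n=0$, the second has modulus at most $a$. The first then has modulus at most $c$ for $c>0$, and at most $1-c$ for $c\le0$. For $c>0$ the two moreover have non-positive product when $\delta_{n-1}\delta_{n+1}\ne0$. So $Q_1$ allows $L_n=b$ if $c>0$, and $L_n=\max(a,b)-c+1$ if $c\le0$. At $n=-N$ it allows $L_n=\max(a,b)$.

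This suffices unless $a\le1$, $c\le0$ and $b\ge3$. There we use
\[
\sum x_n^2+\eta\sum x_nx_{n+2}-\eta^2\sum2^nx_nx_{n+1}.
\]
Its minimal vectors have $\delta_n\delta_{n+2}\le0$, and $\delta_n\delta_{n+1}\ge0$ whenever $\delta_{n\pm2}=0$. This allows $L_n=b-c$.

Fix $u$ and let $N\to\infty$. Suppose that $k\in\Z^I$ satisfies $|(u-fk)_n|\le w_0$ on $I$. Shift the indices so that $I$ starts at $0$, and put $v=fk$ and
\[
z_n=k_n-\tau k_{n-1}+\kappa k_{n-2}=\sum_{j\ge0}\gamma_jv_{n+j}.
\]
The two entries to the left of $I$ are $v_{-2}=z_0=k_0$ and $v_{-1}=z_1-sk_0$. The two entries to the right of $I$ enter $z_0,\dots,z_3$ with weights $o(1)$, and the same holds with the ends interchanged. Hence these four outer entries are bounded, and
\[
|z_0|,\dots,|z_3|\le Z:=w_0\Gamma+o(1)<2.
\]
The same estimate for $k\in\ker A$ shows that $A$ is invertible for large $N$. So Lemma~\ref{cover} provides such a $k$, and it remains to show $|v_{-1}|\le W$ at both ends. For the right end we replace $(a,c)$ by $\pm(c,a)$, with the sign that makes $s\ge0$. We write $(a',c')$ for the pair in use.

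If $k_0=0$, then $|v_{-1}|\le1$. Let $k_0=1$. Then $v_{-1}=k_1-a'=z_1-s<2$, so we must exclude $k_1\le a'-W-1$. This inequality implies $s>W-1$. We shall use
\begin{equation}\label{rows}
\begin{aligned}
v_0&=b-a'k_1+k_2=b-\kappa-sk_1+z_2,\\
v_1&=-c'+(b-\kappa)k_1-sk_2+z_3.
\end{aligned}
\end{equation}

\emph{Let $a'\le W$.} Then $v_0\ge b-\kappa+s(W+1-a')-Z$, which exceeds $W$ if $b\ge4$. If $b\le3$, then $c\le0$ and $s=a'+|\tau|$. For $a'\ge1$ we get $v_0>W+b-2+|\tau|-\kappa$. This settles $b=3$, and also $b=2$, where $c'<0$ and so $|\tau|>\kappa$. For $a'=0$, and for $(1,1,-1)$, Table~\ref{tab} gives $v_0>W$. There remains $(2,1,-2)$, with $s>2.88$, $\kappa<0.31$ and $Z<1.7$. Here $v_0\le2$ forces $k_1=k_2=-1$, and then $v_1>2$.

\emph{Let $a'>W$.} As $|c|\le W$, we are at the left end, with $a=W+1\ge2$ and $k_1\le0$. Hence $v_0\le w_1:=\lfloor\max(a,b)/2\rfloor$. Since $v_0>b-3$, we have $b\le4$. This leaves
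\begin{gather*}
(2,2,0),\ (3,2,-1),\ (3,3,0),\ (3,3,-1),\ (3,4,0),\\ (3,4,1),\ (4,3,-2),\ (4,4,-1),\ (4,4,-2).
\end{gather*}
The first has $s>2.37$ and $Z<1.25$, and the others have $s>2.9$. So $k_1<0$ gives $v_0>b\ge w_1$. If $k_1=0$, then $k_2\le w_1-b$ by \eqref{rows}, and $v_1\ge-c+s(b-w_1)-Z>W$ in all nine cases.
\end{proof}

We call the following eight triples \emph{special}:
\begin{gather}
(4,5,1),\ (4,6,2),\ (5,7,1),\ (5,7,2),\ (5,8,3),\label{sp1}\\
(2,1,-1),\ (3,2,-2),\ (4,3,-3).\label{sp2}
\end{gather}

\begin{proposition}
If $\mu=2$ and $(a,b,c)$ is not special, then $\omega(K)\ge W$.
\end{proposition}

\begin{proof}
Suppose not, and put $L=2W-1$, so that $3\le L\le\lambda-1$. Lemma~\ref{basic}(b) gives $M\le L$, hence $\Psi(L+1/L)\ge0$. Direct evaluation shows that this fails if $a\le1$ and $c\le0$, if $L=3$, and for $(4,3,-2)$, $(4,5,0)$, $(4,4,-1)$, $(5,7,0)$, $(5,6,-1)$. So $L\ge5$, and by \eqref{low} we have $b\ge a\ge2$ if $c\le0$.

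Lemma~\ref{basic}(c) gives a finite sequence $h$ with prescribed odd positions such that $v=fh$ has $\|v\|\le L$. We bound $Y=\|h\|$ as follows. For a Laurent polynomial $P$ in $T$, let $|P|$ be the sum of the moduli of its coefficients, and write $Pf=\sum C_jT^j$. Put
\[
\Lambda_\pm=\sum_{j>0}|C_{\pm j}|,\qquad\Delta=C_0-\Lambda_+-\Lambda_-.
\]
If $|h_n|=Y$, and all entries to the left and right of $n$ have modulus at most $Y-d_-$ and $Y-d_+$ respectively, then
\begin{equation}\label{mult}
\Delta Y+d_-\Lambda_-+d_+\Lambda_+\le|P|L.
\end{equation}

\emph{Case 1: $c>0$.} Here $5\le L\le b-1$. Let $h$ have exactly one odd entry. We can then choose $n$ with $d_-+d_+=2$. So $Y\le3$ as soon as some $P$ has $\Delta\ge0$ and $4\Delta+2\min\Lambda_\pm>|P|L$. Put $\beta=b-a-c$. If $3\beta\ge a-c+6$, then $P=1$ works. Otherwise we use one of
\begin{align*}
P&=a+T\quad(b\le a^2):&\Delta&=(a+1)\beta,\quad\Lambda_-=ac+a-1,\quad\Lambda_+=a^2-b+1,\\
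P&=T^{-1}+c+T\quad(b<c^2):&\Delta&=(c+2)\beta+2c,\quad\min\Lambda_\pm=c^2-b.
\end{align*}

If $\beta\ge2$, then $a>c$, $a\ge3$ and $b\le2a+1\le a^2$. Also $a-c\le3\beta$: this is clear for $a\le7$, and for $a\ge8$ it follows from $b\ge3a-8$, which comes from positivity of the polynomial at $3$. For the first multiplier the two numbers $4\Delta+2\Lambda_\pm-|P|(b-1)$ are
\[
(a+1)(3\beta+1-a+c)+2(a-1-c),\qquad(a+1)(3\beta+a-c-3)+6-2c-2\beta,
\]
and both are positive. If $\beta\le1$, then $a\le7$. Inserting the non-special triples shows that the second multiplier works when $b<c^2$, and the first when $b\ge c^2$. Thus $Y\le3$.

The next step is symmetric in $a$ and $c$, so it applies to both ends of $h$. Suppose the first non-zero entry is even, say $h_0=2$. Then
\[
v_{-1}=h_1-2a,\qquad v_0=2b-ah_1+h_2,\qquad v_1=bh_1-2c-ah_2+h_3.
\]
If $h_1\le0$, then $v_0\ge2b-3>L$. If $h_1\in\{1,2\}$, then $2a-1\le L$, since $L$ is odd. For $h_1=1$ this gives $v_0\ge2b-a-2\ge b$. For $h_1=2$ it gives $h_2\le-1$ and $6\le b\le2a-1+|h_2|$. Then $(a-1)|h_2|\ge2$, and $v_1\ge2a+a|h_2|-3\ge b$. Hence $h_1=3$.

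So, up to sign and reversal, $h$ is a single odd entry, or $(2,3)$, or $(2,3,2)$. At the odd entry we then have $|v_n|\ge b>L$, a contradiction.

\emph{Case 2: $c\le0$.} Put $e=-c$, so that $5\le L\le b+e$ and $b\ge3$. Let $h$ be odd exactly at $1,2,3,4$. By \eqref{mult} at the first or last maximum, $Y\le2$ as soon as $\Delta\ge0$ and $3\Delta+\max\Lambda_\pm>|P|L$. For $P=f(-T)$ we have $|P|=a+b+e+2$ and
\[
\Lambda_+=|2b-a^2|+1,\qquad\Lambda_-=|2b-e^2|+1,\qquad C_0=b^2+2ae+2.
\]
From $a^2\le4b+8$ we get
\[
3\Delta-|P|L\ge2b^2-14b-48-b(a+2e)+5ae-e^2-2e.
\]
The right side is concave in $e$, and for $b\ge14$ it is positive at $e=0$ and at $e=a$. For $b\le13$ we have $a\le7$. Inserting the triples still under consideration shows that $P=f(-T)$ works for all but the following six, for which we list other multipliers.
\[
\begin{array}{l|l|r|r}
(a,b,c)&P&\Delta&\max\Lambda_\pm\\\hline
(2,5,0)&5+2T&15&7\\
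(2,4,-1)&-T^{-1}+4+2T&11&6\\
(2,6,-1)&-T^{-1}+6+2T&27&8\\
(2,5,-2)&-2T^{-1}+5+2T&23&5\\
(3,4,-1)&-T^{-1}+4+3T+T^2&14&7\\
(5,6,-5)&-T^{-3}+4T^{-2}-10T^{-1}+15+10T+4T^2+T^3&166&16
\end{array}
\]
Thus $Y\le2$.

The substitution $h_n\mapsto(-1)^nh_{5-n}$ interchanges $a$ and $e$. So let $(a',e')$ be $(a,e)$ or $(e,a)$, and
\[
v_n=h_{n-2}+e'h_{n-1}+bh_n-a'h_{n+1}+h_{n+2}.
\]
No $n\ge6$ has $h_{n-1}=h_n\ne0$, since the last such $n$ would have $|v_n|\ge2b+2e'-4>L$. We deduce two facts.

First, $h_5\ne2h_4$. For if $(h_4,h_5)=(1,2)$, then $h_6\le0$ and $v_5\ge2b+e'-3$. This forces $b=3$, $L=5$, $e'=e\ge2$, $h_6=0$ and $h_7=-2$. But then $v_6>5$.

Second, $h_2,h_3,h_4$ are not all equal. For if they equal $1$, then $h_5\le0$, and $v_4\le L$ forces $h_5=0$ and $h_6=-2$. Hence $h_7\ge0$. If $h_8\le0$, then $v_5-v_6\ge2b+e'+2a'>2L$. If $h_8=2$, then $h_7=0$ and $h_9\le0$, so $-v_6-v_7\ge2b-3+2a+2e>2L$.

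By the substitution, also $h_0\ne-2h_1$, and $h_1,h_2,h_3$ do not alternate in sign. Hence $h_{n-1}=h_n=-h_{n+1}$ for $n=2$ or $n=3$, say with $h_n=1$. Of $h_{n\pm2}$, one is odd and the other is not $-2$. So $(fh)_n\ge a+b+e-1>L$, a contradiction.
\end{proof}

\section{Eight special cases}\label{S6}

\begin{proposition}
For the triples \eqref{sp1} we have $\omega(K)\ge a-1=W$.
\end{proposition}

\begin{proof}
Put $w=a-2$. Suppose that the integer $w+1$ has an expansion with digits in $\Sigma(w)$. Then there is a finite sequence $k\ne0$ such that $v=fk$ has $|v_0|\le2w+1$ and $|v_n|\le w$ for $n\ne0$. Put
\[
z_n'=k_n-\kappa sk_{n+1}+\kappa k_{n+2}=\sum_{j\ge0}\gamma_j'v_{n-j}.
\]
In the five cases $M\approx4.66,\ 4.85,\ 6.66,\ 5.86,\ 6.14$ and $\Gamma'<0.29,\ 0.32,\ 0.19,\ 0.25,\ 0.25$. In each of them
\[
w\Gamma'<0.75,\quad(w+1)\gamma_0'<0.7,\quad(w+1)|\gamma_j'|<0.25\ \ (j\ge1),\quad\kappa(s+1)<1.1.
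\]
So $|z_n'|<1$ for $n>0$, $|z_0'|<2$, and $|z_n'|<0.75$ for $n<0$. Descending induction gives $k_n=0$ for $n>0$ and $|k_n|\le1$ for all $n$. At the first non-zero entry $k_n$ we get $|v_{n-1}|=|k_{n+1}-ak_n|\ge a-1>w$, although $n-1\ne0$.
\end{proof}

\begin{proposition}
For the triples \eqref{sp2}, that is, for $(e+1,e,-e)$ with $e=1,2,3$, we have $\omega(K)\ge e+1=W$.
\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{basic}(c) gives a finite sequence $h$, with odd positions of our choice, such that
\[
v_n=h_{n-2}+eh_{n-1}+eh_n-(e+1)h_{n+1}+h_{n+2}
\]
satisfies $|v_n|\le L=2e+1$. The coefficients of $f^{-1}$ can be computed from the factorization of $f$. For $e=1,2,3$ one finds $G<1.07,\ 0.61,\ 0.435$. Moreover all $|g_j|<0.22$ for $e=1$, while $|g_{-1}|,|g_0|,|g_1|$ exceed $0.11$ for $e=2$ and $0.08$ for $e=3$.

\emph{Let $e=2$ or $3$}, and let $h$ be odd exactly at $1,2,3,4,6$. Among any three consecutive entries of $v$ one is even. Hence $\|h\|\le LG-\min_{|j|\le1}|g_j|<3$. We use two observations.

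(A) There is no $n\le0$ such that $h_n,h_{n+1},h_{n+2}$ are non-zero with alternating signs. For the least such $n$ we would have $|v_n|\ge3e>L$.

(B) The entries $h_4,h_5$ are not non-zero of equal sign. If $h_5=0$, the same holds for $h_6,h_7$. Otherwise let the run of, say, positive entries containing them end at $n$, so that $h_{n-1}+h_n\ge3$. If $h_{n+1}<0$, then $v_n\ge4e-2>L$. If $h_{n+1}=0$, then $n\ge6$ and $h_{n-2}\ge0$. So $v_n\le L$ forces $h_{n+2}=-2$, and then $v_{n+1}\ge3e+2>L$.

Suppose $(h_1,h_2,h_3)=(1,-1,1)$. By (A) and the bound on $v_1$ we get $h_0=0$ and $h_{-1}=-2$, so $v_0\le-3e<-L$. Suppose $(h_1,h_2,h_3)=(1,1,-1)$. Then $v_2$ forces $h_0=-2$ and $v_1$ forces $h_{-1}=2$, against (A).

So we may assume $h_2=h_3=1$. If $h_4=-1$, then $v_3$ forces $h_5=-2$, against (B). If $h_4=1$, then (B) and $v_4$ force $h_5=0$ and $h_6=-1$. Now $v_5$ forces $h_7=-2$, again against (B).

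\emph{Let $e=1$}, and let $h$ be odd exactly at $-N,\dots,0$ and at $2$, with $N$ large. Only three entries of $v$ near each end of this block are odd. Hence $\|h\|\le2G+0.66+o(1)<3$.

Up to sign, five consecutive odd entries cannot be
\[
(+,+,+,-,\pm),\quad(-,+,+,-,+),\quad(+,+,-,-,+),\quad(+,-,+,-,+).
\]
By the last three patterns, a long block contains three equal consecutive entries. By the first, it is constant from there up to position $-1$. So let $h_{-3}=h_{-2}=h_{-1}=1$. If $h_0=-1$, then $v_{-1}$ forces $h_1=-2$, and $v_0\ge4$. Hence $h_0=1$, and $v_0$ forces $h_1=2$ or $(h_1,h_2)=(0,-1)$.

In the first case, $v_1$ and $v_2$ force $(h_2,h_3,h_4)=(1,0,-2)$, and then $v_3\ge5$. In the second, they force $h_3=h_4=-2$. Let this run of entries $-2$ end at $n$. If $n\ge5$, then $v_n\le-4$. If $n=4$, then $v_4$ forces $(h_5,h_6)=(0,2)$, and $v_5\le-6$. Each of these contradicts $\|v\|\le3$.
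\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
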